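# Order parameter for critical percolation on a cylinder with fixed ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a simply connected region with a fixed boundary, the critical order parameter is a power of the conformal radius. We determine the percolation order parameter in a doubly connected region, the case left open by Reš and Straley. It is an explicit double series of Virasoro conformal blocks with imaginary DOZZ coefficients. The series sums to the exact profile on long cylinders and determines it on all others by analytic continuation. The proof is for site percolation on the triangular lattice. It shows that the profile is not a power of the Ising profile.

## I. INTRODUCTION

An ordered boundary induces order inside a critical system, and conformal invariance constrains the resulting profile. In a simply connected region $\Omega$ the profile is a power of the conformal radius [1,2]. For percolation this is now a theorem. Color the sites of a triangular lattice of mesh $\delta$ black or white with equal probability. Let $\leftrightarrow$ denote connection by a black path, and let $\pi_\delta$ be the probability that the origin is connected to the unit circle. Then [3,4]

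$$\pi_\delta^{-1}P(z\leftrightarrow\partial\Omega)\to \mathrm{CR}(z,\Omega)^{-\Delta},\qquad \Delta=\tfrac5{48}. \tag{1}$$

On a cylinder, covariance leaves a function of two variables undetermined. For the Ising model this function is known [1,5]. For percolation Reš and Straley [1] had no theory, but they noticed that the $5/6$ power of the Ising profile fits their simulations.

Several related problems have since been solved:

* crossing probabilities and loop counts in an annulus without a marked point [6,7];
* three-point functions on the sphere [8,9];
* two-point functions in the disk [10];
* four-point functions on the sphere for simple loop ensembles, with further extensions announced [11].

To our knowledge the annulus with a bulk point has not been solved. We solve it here for percolation. The answer has the form expected in boundary conformal field theory [12], but we assume no field theory.

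Our starting point is the annulus equation of Dubédat and Zhan [13]. We place two color changes on each end of the cylinder, which gives four such equations. The new observation is that they combine into one parabolic equation, in which the two moduli move along a prescribed line.

Section II states the result. Section III derives the parabolic equation, Section IV solves it, and Section V compares the answer with Ref. [1]. The percolation estimates and the algebra of blocks are in Appendices A and B.

## II. ORDER PARAMETER PROFILE ON THE CYLINDER

Let $A$ be bounded by two disjoint Jordan curves. Call the components of its complement cap 1 and cap 2. Let $F$ map $A$ conformally onto the cylinder $0<\operatorname{Im}w<r$, $w\equiv w+2\pi$, with cap 1 at the bottom and $F(z)=iy_1$. Put

$$y_2=r-y_1,\qquad q_i=e^{-y_i}.$$

In the notation of [1], $y_1=2\pi y/L$ and $r=2\pi W/L$. The order parameter $m$ is defined by

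$$\pi_\delta^{-1}P(z\leftrightarrow\partial A)\to|F'(z)|^{\Delta}\,m(y_1,y_2).$$

We compute a more general quantity. Give each cap a single color. Let $N_0,N_1,N_2$ count the interfaces that separate $z$, cap 1 and cap 2, respectively, from the other two. Define

$$|F'(z)|^{\Delta}Z(n_1,n_2)=\lim_{\delta\to0}\frac1{2\pi_\delta}\sum E\big[1_{N_0=0}\,n_1^{N_1}n_2^{N_2}\big], \tag{2}$$

where the sum is over the four colorings of the caps. The caps have the same color exactly when $N_1+N_2$ is even. Also, $z$ lies in the cluster of cap $i$ exactly when $N_0=N_i=0$. Hence

$$m=\tfrac12\sum_\pm\big[Z(0,\pm1)+Z(\pm1,0)\big]-Z(0,0). \tag{3}$$

**Blocks.** Put

$$n(p)=2\cos\pi p,\qquad \Delta(p)=\tfrac34p^2-\tfrac1{12},\qquad h=\Delta/2.$$

Let $\mathcal V_p$ be the Virasoro Verma module with $c=0$ and highest weight $\Delta(p)/2$. It is irreducible when $3p\notin\mathbb Z$. Let $V$ be the chiral vertex operator between two such modules. It is defined by $[L_j,V]=[L_0,V]+jhV$, with matrix element 1 between highest weight vectors. With $h_i=\Delta(p_i)/2$ and intermediate states in $\mathcal V_{p_2}$, the torus two-point block is the formal series

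$$\begin{aligned}\mathcal F_{p_1,p_2}&=\operatorname{Tr}_{\mathcal V_{p_1}}\big[q_1^{2L_0}Vq_2^{2L_0}V\big]\\&=q_1^{2h_1}q_2^{2h_2}\Big[1+\frac{(h+h_1-h_2)^2}{2h_1}q_1^2+\frac{(h+h_2-h_1)^2}{2h_2}q_2^2+\cdots\Big].\end{aligned}$$

**Coefficients.** Let $\beta=\sqrt{2/3}$ and $U(x)=\Upsilon_\beta(x/2\beta)$, where $\Upsilon_\beta$ is Zamolodchikov's entire function. Its zeros lie in $\frac23\mathbb Z$ and include $0$. With $\ell(x)=\Gamma(x)/\Gamma(1-x)$, it satisfies $U(x)=U(\frac{10}3-x)$ and

$$U(x+\tfrac43)=\ell(\tfrac x2)\beta^{1-x}U(x),\qquad U(x+2)=\ell(\tfrac{3x}4)\beta^{3x/2-1}U(x). \tag{4}$$

Define

$$\nu(p)=\frac{\beta^{-p/2}\,\Gamma(1-p)}{\Gamma(3p/2)\,U(2p)},\qquad \omega(p_0,p_1,p_2)=\prod_{i=0}^2\nu(p_i)\prod_{\pm,\pm}U(\tfrac53+p_0\pm p_1\pm p_2).$$

The function $\omega$ is symmetric, even in each variable, and holomorphic where all $3p_i\notin\mathbb Z$. Finally let

$$C(p_1,p_2)=\frac{2\,\omega(\frac12,p_1,p_2)}{\omega(\frac12,\frac12,\frac13)},\qquad \mathcal G(p_1,p_2)=C(p_1,p_2)\,\mathcal F_{p_1,p_2}.$$

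The series for the order parameter is

$$\tfrac12\sum_{k\ge0,\ l\in\mathbb Z}\Big[\mathcal G(k+\tfrac12,l+\tfrac13+\xi)+\mathcal G(l+\tfrac13+\xi,k+\tfrac12)\Big]-\sum_{k,l\ge0}\mathcal G(k+\tfrac12,l+\tfrac12), \tag{5}$$

in the limit $\xi\to0$. For $\lambda\in\frac1{48}\mathbb Z$, collect the finitely many monomials $q_1^aq_2^b$ whose degree $a+b$ tends to $\lambda$. Let $m_\lambda(y_1,y_2)$ be the limit of their sum. Individual terms may have poles in $\xi$. These cancel, and can leave powers of $\ln q_i$.

**Theorem.** *The limits defining $m$, $Z$ and $m_\lambda$ exist, and the following hold.*

*(i) Let $p_1,p_2$ be real with $3p_i\notin\mathbb Z$. As $y_1,y_2\to\infty$ with $y_1-y_2$ bounded, to all orders,*

$$Z\big(n(p_1),n(p_2)\big)\sim\sum_{k,l\in\mathbb Z}\mathcal G(p_1+2k,p_2+2l),\qquad m\sim\sum_\lambda m_\lambda. \tag{6}$$

*(ii) There is a constant $y_*$ such that, whenever $y_1,y_2\ge y_*$,*

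$$m(y_1,y_2)=\lim_{\epsilon\downarrow0}\sum_\lambda \exp\big[-\epsilon(\partial_{y_1}+\partial_{y_2})^2\big]\,m_\lambda(y_1,y_2). \tag{7}$$

*The sum converges absolutely for each $\epsilon>0$. In the same region the last series in (5), summed by increasing degree, converges to $Z(0,0)$ with no damping factor.*

*(iii) For all $y_1,y_2>0$, the function $t\mapsto m(ty_1,ty_2)$ is real analytic on $(0,\infty)$. Thus (7) determines $m$ at every point of every cylinder.*

The operator in (7) simply multiplies $q_1^aq_2^b$ by $e^{-\epsilon(a+b)^2}$ before the limit $\xi\to0$ is taken.

## III. EQUATIONS FOR A CYLINDER WITH MIXED BOUNDARIES

Mark points $w_1=x_1$, $w_2=x_2$ on the lower end and $w_3=x_3+ir$, $w_4=x_4+ir$ on the upper end. Keep $z=iy_1$. The *marked arcs* $(x_1,x_2)$ and $(x_3,x_4)$ have lengths $\theta_1,\theta_2\in(0,2\pi)$ and midpoints $\phi_1,\phi_2$.

Split each cap into two connected parts of opposite colors, one bordering the marked arc and one bordering the complementary arc. Define $M(y,x)$ by (2), with the marked parts in place of the caps. At $\theta_1=\theta_2=2\pi$ it reduces to $Z$.

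Write $\partial_j=\partial/\partial x_j$ and $Q=e^{-2r}$, and put

$$H(w)=\cot\frac w2+4\sum_{j\ge1}\frac{Q^j\sin jw}{1-Q^j},\qquad a(x)=-\operatorname{Im}H(z-x)=1+2\sum_{j\ge1}\frac{\sinh jy_2}{\sinh jr}\cos jx.$$

**Lemma 1.** *The limit $M$ exists. It is continuous in $(y,x)$ and entire in $n_1,n_2$. For $|n_i|\le3$ and $y_i\ge1$ it is $O(e^{Cr})$. Locally uniformly in $y$,*

$$M=M|_{\theta_i=2\pi}+O(2\pi-\theta_i),\qquad M\to n_i\,M|_{\theta_i=2\pi}\ \text{ as }\theta_i\to0, \tag{8}$$

*and $M|_{\theta_i=2\pi}$ does not depend on $\phi_i$. In the sense of distributions,*

$$\begin{aligned}\big[a(x_1)\partial_{y_1}+(1-a(x_1))\partial_{y_2}\big]M=\Big[&3\partial_1^2+\sum_{j\ne1}\operatorname{Re}H(w_j-x_1)\,\partial_j\\&-\operatorname{Re}H(z-x_1)\sum_j\partial_j+2h\operatorname{Re}H'(z-x_1)\Big]M.\end{aligned} \tag{9}$$

*Three more equations follow by exchanging $x_1$ with $x_2$, and by exchanging the two ends.*

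The proof is in Appendix A.

Average the two equations belonging to each end. Let $a_1=\frac12[a(x_1)+a(x_2)]$, and let $a_2$ be the same quantity for the upper end. The result is

$$\big[a_1\partial_{y_1}+(1-a_1)\partial_{y_2}\big]M=(\Lambda_1+K_1)M,\qquad \big[(1-a_2)\partial_{y_1}+a_2\partial_{y_2}\big]M=(\Lambda_2+K_2)M,$$

where

$$\Lambda_i=3\partial_{\theta_i}^2+\cot(\theta_i/2)\,\partial_{\theta_i}+\tfrac34\partial_{\phi_i}^2.$$

The $K_i$ are first-order operators. Their coefficients are smooth and periodic in $x$, holomorphic in $|q_1|,|q_2|<1$, and zero at $q_1=q_2=0$.

Everything here is invariant under the exchanges $\tau_1:x_1\leftrightarrow x_2$ and $\tau_2:x_3\leftrightarrow x_4$. Therefore the $a_i$ are even across the faces $\theta_j=0,2\pi$, and the coefficient of $\partial_{\theta_j}$ in $K_i$ vanishes on those faces.

The key fact is that $a(x)-y_1/r$ is $2\pi$ times the Poisson kernel of the lower end, and so is positive. The same holds at the upper end, so $a_1+a_2>1$. We can therefore combine the two equations to differentiate along any prescribed line $y(t)$:

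$$\partial_tM=\mathcal AM,\qquad \mathcal A=c_1(\Lambda_1+K_1)+c_2(\Lambda_2+K_2). \tag{10}$$

No transverse derivative appears and $M$ is continuous, so (10) holds on each individual line. We use two kinds of line.

* *Diagonals* $y+t(1,1)$. Here $c_1=(2a_2-1)/(a_1+a_2-1)$, and similarly for $c_2$. Both are holomorphic in $q_1,q_2$ near $0$, where they equal $1$.

* *Rays* with $y_1/r$ fixed and $t=r$. Here $c_1=(a_2-y_2/r)/(a_1+a_2-1)$, and similarly for $c_2$. Both are positive for every $r$, and $c_1+c_2=1$.

Next we build in the boundary conditions. Let $\mathcal H=L^2(\mu)$, with $d\mu=\prod_i\sin^{2/3}(\theta_i/2)\,d\theta_i\,d\phi_i$. Give $\Lambda_i$ the Dirichlet condition at $\theta_i=0$ and the Neumann condition at $\theta_i=2\pi$. Then $\Lambda_1$ and $\Lambda_2$ are commuting, nonpositive and self-adjoint, and $\mathcal L_0=-\Lambda_1-\Lambda_2$ has compact resolvent. Let $D$ be its domain and $D^*$ the dual space.

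After averaging over $\phi_1,\phi_2$, the value at $\theta_1=\theta_2=2\pi$ is a bounded functional on $D$. Indeed $D$ embeds in the tensor product of the two form domains. In one variable these consist of continuous functions, because $\sin^{-2/3}(\theta/2)$ is integrable.

Choose a smooth $\chi$ that equals $1$ near $\theta=0$ and vanishes for $\theta\ge1$. Put $\chi_i=\chi(\theta_i)$ and

$$J=(1-n_1\chi_1\tau_1)(1-n_2\chi_2\tau_2),\qquad u=JM.$$

Since $(\chi_i\tau_i)^2=0$, the operator $J$ is invertible, and

$$\tilde{\mathcal A}:=J\mathcal AJ^{-1}=\mathcal A-\sum_in_i[\chi_i,\mathcal A]\tau_i.$$

Both $\tilde{\mathcal A}$ and its formal adjoint have the form $c_1\Lambda_1+c_2\Lambda_2$ plus an operator bounded from the form domain into $\mathcal H$. This follows from the evenness and vanishing properties noted above. Thus $\tilde{\mathcal A}$ maps $D\to\mathcal H$, and by duality $\mathcal H\to D^*$.

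**Lemma 2.** *The equation $\partial_tu=\tilde{\mathcal A}u$ holds in $D^*$.*

*Proof.* It is enough to test against a product $\psi$ of eigenfunctions of $\Lambda_1$ and $\Lambda_2$. Near a Neumann face, $c_1\psi$ is smooth and even. Near a Dirichlet face, it is $\theta_1^{1/3}$ times such a function.

Multiply $\psi$ by a cutoff $\zeta(\theta_1)$ that vanishes near a face and equals $1$ beyond distance $\epsilon$. The resulting error is

$$\int u\,[\Lambda_1,\zeta](c_1\psi)\,d\mu+o(1),$$

integrated over a layer of measure $O(\epsilon^{5/3})$.

At the Dirichlet face the commutator is $O(\epsilon^{-5/3})$, and $u\to0$ by (8). So the error tends to zero.

At the Neumann face the commutator is $O(\epsilon^{-2})$. By (8), replacing $u$ by its boundary value costs $O(\epsilon^{2/3})$. That value is independent of $\theta_1$ and $\phi_1$, and

$$[\Lambda_1,\zeta](c_1\psi)=\Lambda_1\big((\zeta-1)c_1\psi\big)+(1-\zeta)\Lambda_1(c_1\psi).$$

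The first term integrates to zero and the second to $O(\epsilon^{5/3})$.

Remove the cutoffs first on one end and then on the other. ∎

There is a useful variant when $n_1=0$ and $n_2=\pm1$. Marking the other upper arc changes only the parity of $N_2$, so $\tau_2M=\pm M$. The first estimate in (8) then holds at $\theta_2=0$ as well. Lemma 2 is therefore also valid with $J=1$ and the Neumann condition at both faces of $\theta_2$.

## IV. SOLUTION OF THE EQUATIONS

### A. Laplace transform

We use the method of Agmon and Nirenberg [14], with $|n_i|\le3$. Along a diagonal starting at $y$, expansion in $q_1,q_2$ gives

$$\partial_tu=-\Big(\mathcal L+\sum_{j\ge1}e^{-jt}B_j\Big)u.$$

Here $\mathcal L-\mathcal L_0$ is of first order. By Cauchy's estimate, the norms of $B_j$ as maps $D\to\mathcal H$ and $\mathcal H\to D^*$ are at most $(C\max_i q_i)^j$.

By Lemma 1, $\hat u(s)=\int_0^\infty e^{st}u\,dt$ exists and is bounded for $\operatorname{Re}s\le-s_0$, with $s_0$ large. It satisfies

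$$\hat u(s)=(\mathcal L-s)^{-1}\Big[u(0)-\sum_{j\ge1}B_j\hat u(s-j)\Big]. \tag{11}$$

Let $\Sigma=\{s:|\arg(s+s_0)|\ge\pi/8\}$. Since $\mathcal L_0$ is nonnegative and self-adjoint, we can increase $s_0$ so that the resolvent in (11) is uniformly bounded on $\Sigma$, both as a map $\mathcal H\to D$ and as a map $D^*\to\mathcal H$.

Suppose $y_1,y_2\ge y_0$, with $y_0$ large. Then (11) is a contraction on bounded $\mathcal H$-valued functions in the half-plane, and also on bounded holomorphic $D$-valued functions in $\Sigma$. The two fixed points must agree. Hence $\hat u$ is $D$-valued, bounded and holomorphic on $\Sigma$.

By the analytic Fredholm theorem, the resolvent is jointly meromorphic in $(s,n_1,n_2)$. Iterating (11) continues $\hat u$ meromorphically to all $s$, jointly in these variables. Its value at the corner $\theta_1=\theta_2=2\pi$ is the Laplace transform $\hat Z$ of $Z$.

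Laplace inversion, with the contour bent onto $\partial\Sigma$, gives for $t>0$

$$u(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{-st}\hat u(s)\,ds. \tag{12}$$

Moving a bounded part of the contour to the right gives an asymptotic expansion in $D$, locally uniform in $y$:

$$u\sim\sum_\lambda u_\lambda,\qquad u_\lambda=-\operatorname*{Res}_{s=\lambda}e^{-st}\hat u(s).$$

Each $u_\lambda$ is $e^{-\lambda t}$ times a polynomial in $t$. The sum of the residues inside a fixed circle is continuous in $n_1,n_2$, as long as no pole meets the circle.

### B. Identification of the terms

The function

$$f_p(\theta)={}_2F_1\big(\tfrac13+p,\tfrac13-p;\tfrac56;\cos^2\tfrac\theta4\big)$$

satisfies $\Lambda f_p=-\Delta(p)f_p$. It obeys the Neumann condition at $2\pi$, with $f_p(2\pi)=1$. By Gauss's formula, $f_p(0)=n(p)$.

Take $n_i=n(p_i)$, with $|\operatorname{Im}p_i|<\frac14$ and $3p_i\notin\mathbb Z$. Then $|n_i|<3$. The $\phi$-independent eigenfunctions obeying (8) are the $f_{p_i+2k}$. Their eigenvalues are algebraically simple, because $n'(p_i)\ne0$.

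**Lemma 3.** *The four equations (9) have a formal power series solution*

$$\Psi_{p_1,p_2}=q_1^{\Delta(p_1)}q_2^{\Delta(p_2)}\big[f_{p_1}(\theta_1)f_{p_2}(\theta_2)+\cdots\big]$$

*with coefficients in $J^{-1}D$. At $\theta_1=\theta_2=2\pi$ it equals $\mathcal F_{p_1,p_2}$.*

The proof is in Appendix B.

The asymptotic series of $M$ also solves all four equations, order by order. To see this, test them against a function of $(y,x)$ translated along the diagonal. We claim that this series is a linear combination of the $\Psi_{p_1+2k,p_2+2l}$.

Subtract any finite such combination, and let $X$ be a term of the difference whose exponent has least real part. Then $X$ solves the equations with $q_1=q_2=0$:

$$\partial_{y_1}X=\big(3\partial_1^2+\cot\tfrac{\theta_1}2\,\partial_2\big)X=\big(3\partial_2^2-\cot\tfrac{\theta_1}2\,\partial_1\big)X,$$

and similarly at the upper end. Subtracting the last two expressions gives

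$$\big(6\partial_{\theta_1}-\cot\tfrac{\theta_1}2\big)\partial_{\phi_1}X=0.$$

So each nonzero Fourier mode in $\phi_1$ is proportional to $\sin^{1/3}(\theta_1/2)$. This function violates the Neumann condition at $2\pi$, so these modes vanish. The same applies to $\phi_2$.

Now $JX$ is a $\phi$-independent generalized eigenvector of $\mathcal L$. The operators of the two ends commute, so $X$ is a finite combination of products $f_{p_1+2k}f_{p_2+2l}$. The equations $\partial_{y_i}X=\Lambda_iX$ fix the $y$-dependence of each product to be that of the leading term of $\Psi_{p_1+2k,p_2+2l}$. We can therefore remove $X$ by subtracting further solutions from Lemma 3. Induction over the exponents proves the claim.

Since $Z$ depends on $p_i$ only through $n(p_i)$, there is a single function $\tilde C$ with

$$Z\sim\sum_{k,l\in\mathbb Z}\tilde C(p_1+2k,p_2+2l)\,\mathcal F_{p_1+2k,p_2+2l}. \tag{13}$$

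Off a countable union of lines in the $(p_1,p_2)$ plane, the degree $\Delta(p_1)+\Delta(p_2)$ occurs only once in (13). There $\tilde C(p_1,p_2)$ is an explicit multiple of the residue of $\hat Z$ at $s=\Delta(p_1)+\Delta(p_2)$. Because $\hat Z$ is jointly meromorphic, $\tilde C$ agrees at generic points with one meromorphic function on the product of the two strips. So it is enough to compute $\tilde C$ for real $p_i$ slightly larger than $\frac13$.

### C. The coefficients

Consider percolation in the whole plane. Let $\eta_0,\eta_1,\eta_2$ be the outermost loops separating $1,0,\infty$, respectively, from the other two points. Let $\rho_i$ be the conformal radius of $\eta_i$ seen from its point. Put $\sigma(p)=\sin(3\pi p/2)/\sin\pi p$.

We use the joint moment formula of Ang, Cai, Sun and Wu [9, Sec. 8], which underlies their Theorem 1.5. In our variables, for $\frac13\le p_i<\frac12$, it reads

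$$S(p_0,p_1,p_2):=E\prod_{i=0}^2\rho_i^{-\Delta(p_i)}=\frac{\omega(p_0,p_1,p_2)}{\omega(\frac13,\frac13,\frac13)}\prod_{i=0}^2\frac{\sigma(\frac13)}{n(p_i)\sigma(p_i)}. \tag{14}$$

The shift relations (4) give

$$\omega(\tfrac13,p,p)\big/\omega(\tfrac13,\tfrac13,\tfrac13)=\sigma(p)/\sigma(\tfrac13). \tag{15}$$

We also need the annulus without a bulk insertion. Let $Y_p(r)$ be (2) with $n_1=n_2=n(p)$ and with the factors $1_{N_0=0}/\pi_\delta$ and $|F'(z)|^\Delta$ removed. All the preceding arguments apply to it with $h=0$. For $p$ near $\frac13$ they show that

$$b(p)=\lim_{r\to\infty}e^{\Delta(p)r}Y_p(r)$$

exists. Since $Y_{1/3}=2$, continuity of the residue gives $b(p)\to2$ as $p\to\frac13$. In particular $b(p)\ne0$.

Take $A=\{q_1<|\zeta|<1/q_2\}$ and $z=1$, with $y_1=y_2\to\infty$. Appendix A shows that in the continuum the factor $1_{N_0=0}/\pi_\delta$ becomes a square-integrable weight $\rho^{-\Delta}1_G$. Here $\rho$ is the conformal radius of a monochromatic circuit $\gamma$ around $z$, and $G$ is the event that no interface separates $\gamma$ from both caps.

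By the Russo–Seymour–Welsh (RSW) estimates, $\eta_1$ and $\eta_2$ avoid the caps except with probability $O(q_1^c)$. The weights $n_i^{N_i}$ are at most $1$. So if $p_1,p_2$ are close enough to $\frac13$, the exceptional event contributes $o\big(q_1^{\Delta(p_1)}q_2^{\Delta(p_2)}\big)$.

Otherwise, condition on these two loops and on the region between them. Summing over the color of cap $i$ gives the factor $n_iY_{p_i}(r_i)$, where $r_i$ is the modulus between $\eta_i$ and the cap. We have $r_i=y_i+\ln\rho_i+o(1)$, and $r_i\ge y_i+\ln(\rho_i/4)$ by Koebe's theorem. Small negative moments of $\rho_i$ are finite, so dominated convergence gives

$$\tilde C(p_1,p_2)=\tfrac12\,n_1b(p_1)\,n_2b(p_2)\;E\big[\rho^{-\Delta}1_G\,\rho_1^{-\Delta(p_1)}\rho_2^{-\Delta(p_2)}\big]. \tag{16}$$

On $G$, the loop $\eta_0$ is the outermost loop around $z$ inside $\gamma$. By the formula of Schramm, Sheffield and Wilson [15], the conditional mean of $n(p_0)\rho_0^{-\Delta(p_0)}$ is then $\rho^{-\Delta(p_0)}$. Off $G$ we have $\rho_0\ge\rho$, and $n(p_0)\to0$ as $p_0\uparrow\frac12$. The expectation in (16) therefore equals

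$$\lim_{p_0\uparrow1/2}n(p_0)\,S(p_0,p_1,p_2).$$

The same decomposition applied to $Y_p$ gives $b=\frac12(nb)^2S(\frac13,p,p)$. By (14) and (15),

$$b(p)=2\sigma(p)/\sigma(\tfrac13),$$

in agreement with Cardy's annulus amplitude [6]. Substituting in (16), and using (15) once more, gives $\tilde C=C$.

This proves the first expansion in (6) at generic points. Continuity of the sums of residues extends it to all $p_i$ with $3p_i\notin\mathbb Z$.

The same continuity applies as $p_1=\frac12$ and $p_2=\frac13+\xi$ or $\frac43+\xi$, with $\xi\to0$. These choices give $Z(0,1)$ and $Z(0,-1)$. With (3), this shows that the $m_\lambda$ exist and proves part (i).

### D. Summation

Each term in (3) is covered by a version of Lemma 2 with $J=1$, so that $\mathcal L$ is self-adjoint.

The Dirichlet–Neumann eigenvalues of $-\Lambda_i$ are $\Delta(k+\frac12)+\frac34j^2$, with $k\ge0$ and $j\in\mathbb Z$. The Neumann–Neumann eigenvalues are $\Delta(k+\frac13)+\frac34j^2$. Both statements follow from Gauss's connection formula for $f_p$. The spectrum of $\mathcal L$ thus lies in $\frac1{48}\mathbb Z$.

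At distance at least $\frac1{100}$ from this lattice, the resolvent $\mathcal H\to D$ is $O(1+|s|)$. This region is invariant under integer shifts, and $O(|s|)$ steps of (11) lead back into $\Sigma$. Hence, in this region,

$$|\hat Z(s)|\le C\exp\big(C|s|\ln(2+|s|)\big). \tag{17}$$

Insert $e^{-\epsilon s^2}$ into (12). Since $\pi/8<\pi/4$, dominated convergence shows that the original integral is recovered as $\epsilon\downarrow0$.

For fixed $\epsilon$, close the contour by vertical segments midway between lattice points. By (17) their contribution tends to zero, and the residues are absolutely summable. On a residue, the factor $e^{-\epsilon s^2}$ acts as $e^{-\epsilon\partial_t^2}$. This proves (7).

For $Z(0,0)$, part (i) shows that the poles of $\hat Z$ are simple and lie in $\frac5{24}+\frac12\mathbb Z$. So

$$g(s)=\hat Z(s)\sin2\pi(s-\tfrac5{24})$$

is entire. By (17) and the maximum principle it has order at most one.

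On $\partial\Sigma$ the function $g(s)e^{-3s}$ is bounded, since $2\pi\tan(\pi/8)<3$. By the Phragmén–Lindelöf theorem it is bounded throughout the sector. The residues are therefore $O(e^{3\lambda})$. For $t>3$ the series converges without damping, and so it equals its damped limit. Part (ii) follows with $y_*=y_0+4$.

### E. Short cylinders

Now use (10) along a ray. Since $c_1+c_2=1$, for $g\in D$ we have

$$\operatorname{Re}\big\langle(c_1\Lambda_1+c_2\Lambda_2)g,(\Lambda_1+\Lambda_2)g\big\rangle=\int\big(c_1|\Lambda_1g|^2+c_2|\Lambda_2g|^2\big)d\mu+\langle\Lambda_1g,\Lambda_2g\rangle.$$

The last term is nonnegative, and the $c_i$ are bounded below. Thus

$$\|g\|_D\le C\big(\|\tilde{\mathcal A}g\|+\|g\|\big).$$

The quadratic form of $-\tilde{\mathcal A}$ is sectorial, and is coercive after adding a constant. Deform $c_1$ and $c_2$ linearly to $\frac12$. The method of continuity then shows that $\tilde{\mathcal A}$ generates an analytic semigroup with domain exactly $D$. The same is true of its adjoint.

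An analytic family of such generators with a common domain has an evolution operator that is analytic in time [16]. Testing Lemma 2 against solutions of the adjoint equation shows that $u$ is propagated by this operator.

So $u$ is analytic in $r$ with values in $\mathcal H$. The equation then makes it analytic with values in $D$. Taking the corner value and using (3) proves part (iii). ∎

## V. LONG CYLINDERS

The first terms of (5) are easily evaluated.

* By definition, $C(\frac12,\frac13)=2$.

* Both $C(\frac12,\frac23)$ and $C(\frac32,\frac13)$ vanish, since they contain the factor $U(\frac{10}3)=0$.

* By (15), $C(\frac12,\frac12)=(3/2)^{1/4}R$, where $R\approx1.022$ is the Delfino–Viti constant [8,9].

* By (4),

$$\tfrac12C(\tfrac12,\tfrac43)=\frac{\nu(\frac43)}{\nu(\frac13)}\cdot\frac{U(4)}{U(2)}\cdot\frac{U(\frac13)}{U(1)}=\frac{-3\sqrt\pi}{\beta^{1/2}}\cdot\frac{-\beta^2}4\cdot\frac{\beta^{1/2}}{\ell(\frac14)}=\frac{\sqrt\pi\,\Gamma(\frac34)}{2\,\Gamma(\frac14)}.$$

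For $y_1-y_2$ bounded, we obtain

$$\begin{aligned}m={}&q_1^{5/48}+q_2^{5/48}-\big(\tfrac32\big)^{1/4}R\,(q_1q_2)^{5/48}\\&+\frac{\sqrt\pi\,\Gamma(\frac34)}{2\,\Gamma(\frac14)}\big(q_1^{5/48}q_2^{5/4}+q_1^{5/4}q_2^{5/48}\big)+O\big(q_1^{41/24}\big).\end{aligned} \tag{18}$$

Near the middle of a long cylinder this gives

$$\lim_{t\to\infty}\frac{m(t+v,t-v)}{m(t,t)}=\cosh\frac{5v}{48}.$$

Keeping the leading terms of the theta functions in Ref. [1], the same ratio tends to $1$ for the Gaussian model (their Eq. 23). It tends to $\cosh^{5/6}(v/8)$ for the power of the Ising profile (their Eq. 30).

Neither formula is therefore the percolation profile, for any choice of normalization. The second has the correct exponential growth at large $|v|$, but its curvature at the center is too large by the factor $6/5$.

## VI. SUMMARY

We have found the critical percolation order parameter in every doubly connected Jordan domain. It is given by the block series (5), summed as in (7) and continued analytically in the aspect ratio. We also obtained the all-orders expansion of the generating function for the winding interfaces on the two sides of the point. The universal power law of Ref. [1] does not extend to the cylinder.

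We have not shown that the damping factor in (7) can be dropped for the logarithmic part of the series, and we have not estimated $y_*$. The proof does not treat the square lattice used in the simulations of Ref. [1].

## APPENDIX A

We use (1) and the following standard facts.

* Percolation interfaces have a conformally invariant scaling limit, which is local and has the domain Markov property. In the plane it is the nested loop ensemble CLE$_6$. An interface started at the boundary is locally SLE$_6$ [17]. These properties are used in annuli in [7,13].

* The RSW estimates and quasi-multiplicativity hold. The one-arm, two-color two-arm, and half-plane three-arm exponents are $\frac5{48}$, $\frac14$ and $2$. The probability of $k$ disjoint monochromatic crossings of a fixed annulus is at most $Ce^{-ck^2}$ [18].

**Existence and bounds.** Fix a small neighborhood $B$ of $z$. Let $\gamma$ be the outermost monochromatic circuit in $B$ around $z$, and let $\rho$ be its conformal radius seen from $z$. Let $G$ be the event that no interface separates $\gamma$ from both marked arcs.

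Then $N_0=0$ exactly when $G$ occurs and $z$ is joined to $\gamma$ by a path of the color of $\gamma$. Given $\gamma$, its interior is unconditioned, while $G$, $N_1$ and $N_2$ depend only on its exterior. Applying (1) inside $\gamma$ gives, in cylinder coordinates,

$$M=\tfrac12\sum E\big[\rho^{-\Delta}1_G\,n_1^{N_1}n_2^{N_2}\big]. \tag{19}$$

Two bounds justify this passage to the limit.

First, $\rho<\epsilon$ requires arms of both colors from distance $O(\epsilon)$ to $\partial B$. This has probability at most $\epsilon^{1/4-o(1)}$. Since $2\Delta<\frac14$, the weight $\rho^{-\Delta}$ is square integrable. By quasi-multiplicativity, the lattice conditional probability divided by $\pi_\delta$ is likewise bounded in $L^2$. The case in which there is no circuit is negligible by the same estimate.

Second, all but at most two of the interfaces counted by $N_1+N_2$ wind around the cylinder. They are separated by disjoint monochromatic circuits. Each circuit crosses one of $O(r+1)$ annuli of unit size, and distant annuli are independent. Hölder's inequality and the crossing bound give $E\,K^{N_1+N_2}\le e^{C_K(r+1)}$ for every $K\ge1$.

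Thus $M$ exists, is entire in $n_1,n_2$, and obeys the stated growth bound. It does not depend on $B$, so (19) shows that it is conformally covariant.

**Boundary behavior.** Recolor an arc of length $\epsilon$ within a monochromatic boundary. Macroscopic interfaces can be reconnected only if at least four strands cross the surrounding half-annulus. This implies a half-plane three-arm event. Hölder's inequality in (19) now gives the first estimate in (8).

If instead the marked arc is short, then with probability tending to one it is enclosed by a small interface. This adds one to $N_i$ and transfers the mark to the rest of the cap, which has the opposite color. Summing over colors gives the second statement in (8).

Moving a marked point by $\epsilon$ matters only on a half-plane one-arm event. Moving an end by $\epsilon$ matters only on such an event, or on one of $O(1/\epsilon)$ half-plane three-arm events. This gives continuity.

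**The equation.** Explore the interface from $x_1$ until it leaves a small half-disk. By the Markov property, the conditional value of (19) is $M$ for the remaining domain. By locality [13], the uniformizing maps satisfy

$$\partial_tg_t=H\big(g_t-x_1-\sqrt6\,W_t\big),$$

where $W_t$ is Brownian motion and $H$ is taken at modulus $r-t$. Hence $|g_t'(z)|^{2h}M$, evaluated at the moved points, is a martingale.

A continuous function with this property is annihilated by the generator in the sense of distributions. Using translation invariance to keep $\operatorname{Re}z=0$ gives (9). The other three equations follow by symmetry. ∎

## APPENDIX B

We prove Lemma 3, using the null-vector identity and the torus Ward identity [19].

Put $d_j=-i(e^{ijx_1}\partial_1+e^{ijx_2}\partial_2)$. Define the matrix elements of an operator $\Phi(x_1,x_2)$ on $\mathcal V_p$ by $[L_j,\Phi]=d_j\Phi$, with highest weight element $f_p(\theta)$. This is consistent because $[d_k,d_j]=(j-k)d_{j+k}$, $d_0f_p=0$, and $\mathcal V_p$ is an irreducible Verma module.

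**Boundary conditions.** In the variables $\theta,\phi$,

$$d_j=-ie^{ij\phi}\big(\cos\tfrac{j\theta}2\,\partial_\phi+2i\sin\tfrac{j\theta}2\,\partial_\theta\big).$$

Near $2\pi$, the function $f_p$ is smooth and even. Near $0$, the function $f_p-n(p)\tau f_p$ is $\theta^{1/3}$ times a smooth even function. The $d_j$ commute with $\tau$ and preserve both properties. So all matrix elements of $\Phi$ satisfy the required boundary conditions.

At $\theta=2\pi$ the $d_j$ act as multiples of $\partial_\phi$, and they annihilate the constant boundary value of $f_p$. Hence $\Phi$ is the identity there.

**Null vector.** Let a prime mean that the term $j=0$ is halved, and set

$$\mathcal N=3\partial_1^2\Phi+\cot\tfrac\theta2\,\partial_2\Phi+2\sum_{j\ge0}{}'\big(e^{ijx_1}L_{-j}\Phi+e^{-ijx_1}\Phi L_j\big).$$

We claim that $[L_k,\mathcal N]=(d_k+2ke^{ikx_1})\mathcal N$.

For $k>0$, commuting $L_k$ through the sum produces the extra term

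$$2\sum_{j=0}^k(2k-j)e^{i(k-j)x_1}d_j\Phi,$$

with both end terms halved. Its $\partial_1$ part is $-3ik^2e^{ikx_1}\partial_1\Phi$. With $\kappa=\cot(\theta/2)$, its $\partial_2$ part is

$$e^{ikx_1}\big[k\kappa(2-e^{ik\theta})-i\kappa'(e^{ik\theta}-1)\big]\partial_2\Phi.$$

These cancel the extra terms from the commutator of $3\partial_1^2+\kappa\partial_2$ with $d_k$. Negative $k$ is treated in the same way.

The highest weight element of $\mathcal N$ vanishes by the differential equation for $f_p$. Therefore $\mathcal N=0$.

**The trace.** Let $\Phi$ act on $\mathcal V_{p_1}$, and let $\Phi'(x_3,x_4)$ be the corresponding operator on $\mathcal V_{p_2}$. Define

$$\Psi=\operatorname{Tr}\big[\Phi\,q_1^{L_0}Vq_2^{L_0}\,\Phi'\,q_2^{L_0}Vq_1^{L_0}\big].$$

Each coefficient is a finite sum of products of matrix elements, and so lies in $J^{-1}D$. At the corner, $\Psi=\mathcal F_{p_1,p_2}$.

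Translate operators by $O(w)=e^{iwL_0}Oe^{-iwL_0}$. Then $\Psi=\operatorname{Tr}[\Phi\,T\,Q^{L_0}]$. Here $T$ contains fields of weight $h_w=h$ at $w=z$ and $w=\bar z+2ir$, and fields of weight $h_w=0$ at $w_3$ and $w_4$. Thus

$$[L_j,T]=\delta_jT,\qquad \delta_j=\sum_we^{ijw}(-i\partial_w+jh_w).$$

For $j>0$, cyclicity of the trace gives

$$\operatorname{Tr}[\Phi L_jTQ^{L_0}]=\frac{\delta_j+Q^jd_j}{1-Q^j}\Psi,\qquad \operatorname{Tr}[L_{-j}\Phi TQ^{L_0}]=-\frac{Q^j(\delta_{-j}+d_{-j})}{1-Q^j}\Psi.$$

For $j=0$ it gives $\operatorname{Tr}[(L_0\Phi+\Phi L_0)TQ^{L_0}]=(\delta_0-\partial_r)\Psi$.

Insert these into $\operatorname{Tr}[\mathcal NTQ^{L_0}]=0$, and use the expansion

$$H(w)=-i-2i\sum_{j\ge1}\frac{e^{ijw}-Q^je^{-ijw}}{1-Q^j},\qquad 0<\operatorname{Im}w<2r.$$

At fixed positions $w$, the result is

$$\partial_r\Psi=\Big[3\partial_1^2+H(x_2-x_1)\partial_2+\sum_w\big(H(w-x_1)\partial_w+h_wH'(w-x_1)\big)\Big]\Psi.$$

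Now $H(w+2ir)=H(w)-2i$, and $\operatorname{Im}H=-1$ on the line $\operatorname{Im}w=r$. These constants cancel the $r$-dependence of the positions $\bar z+2ir$, $w_3$ and $w_4$. What remains is (9). The other three equations follow by exchanging $x_1$ with $x_2$ and by cyclicity. ∎
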